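# Conformal blocks of the chiral cotangent Yangian in every genus and at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng described the algebra of conformal blocks of the chiral cotangent Yangian on the sphere, at level zero, for the mini-twistor quasi-conformal structure. We extend his theorem to every smooth projective curve, every level $c$ and every integral spectral twist $k$. We show that the algebras in his one-parameter mini-twistor family are all isomorphic. For semisimple $\mathfrak g$ we prove that the block algebra in genus $g$ is commutative if $k(2-2g)\le0$ and has trivial centre otherwise. We compute the algebra in the first case and its associated graded algebra in the second.

## 1. Previous results and what is new

Zeng [Z] attached to a Lie algebra $\mathfrak g$ vertex algebras $\mathcal Y_c$ with level-additive coproducts. The Zhu algebra of $\mathcal Y_0$ is the cotangent Yangian of Abedin and Niu [AN]. These vertex algebras carry quasi-conformal structures indexed by $k\in\mathbb Z$ and $\theta\in\mathbb C$. The standard structure is $k=0$ and the mini-twistor structure is $k=1$.

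To my knowledge, the best previous results on their conformal blocks are those of [Z], all on $\mathbb P^1$.

* For $k=1$ and $c=0$, the main theorem [Z, Thm. 6.11] identifies the block algebra with the two-chart invariants in a Koppinen smash product. A commutative degeneration is computed in [Z, Thm. 6.18, Cor. 6.20]. The two-chart method is adapted from Costello and Paquette [CP].
* For $k=0$, the block algebra is the completed centre of the affine vertex algebra at level $-\theta$ [Z, Prop. 6.3, Cor. 6.7].

Theorem A below removes the restrictions on the genus, the level and $k$ from the main theorem of [Z]. At nonzero level the coproduct turns out to shift $\theta$. This leads to Theorem B, by which $\theta$ does not affect the algebra when $k\ne0$. Theorem C determines the structure of the resulting algebras. Theorems B and C(4) are new even for Zeng's algebra.

## 2. Setting and statements

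### 2.1 The vertex algebra

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra with a nondegenerate invariant symmetric form $(\,,)$. When $c=\theta=0$, Theorem A and its proof do not need the form. Put
$$\mathfrak l=\mathfrak g[u^{\pm1}],\qquad \mathfrak l_+=\mathfrak g[u],\qquad \mathfrak l_-=u^{-1}\mathfrak g[u^{-1}].$$
The degree in $u$ is the *spectral degree*. A star denotes the graded dual, and $(\,,)_0$ denotes the coefficient of $u^0$.

Let $G_-=\exp(u^{-1}\mathfrak g[[u^{-1}]])$. Its coordinate ring $A$ is the polynomial ring on the functions $\mathsf A_\ell(e^B)=\ell(B)$, $\ell\in\mathfrak l_-^*$. For $\xi\in\mathfrak l_+$ and $\gamma\in G_-$ write
$$\rho_\xi(\gamma)=-\gamma\,(\mathrm{Ad}_{\gamma^{-1}}\xi)_-,\qquad (\mathrm{Ad}_{\gamma^{-1}}\xi)_+=\sum_i\mu_i(\gamma)\xi_i,$$
$$\lambda_\xi=(\xi,u\partial_u\gamma\,\gamma^{-1})_0\in A,\qquad \beta_\xi=-(\xi,d\gamma\,\gamma^{-1})_0\in\Omega^1_A .$$
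We use three constructions from [Z].

**The algebra** [Z, Thm. 2.6, §4.1]. The vertex algebra $\mathcal Y_c$ is freely generated by the $\mathsf A_\ell$ and by currents $\mathsf L_\xi$, $\xi\in\mathfrak l_+$. The fields of elements $f\in A$ commute, and
$$\mathsf L_\xi(z)f(w)\sim\frac{(\rho_\xi f)(w)}{z-w},\qquad 
\mathsf L_\xi(z)\mathsf L_\eta(w)\sim\frac{c(\xi,\eta)_0}{(z-w)^2}+\frac{\mathsf L_{[\xi,\eta]}(w)}{z-w}.$$
It is graded by spectral degree and by *standard weight*, which is $0$ on $A$ and $1$ on the currents.

Let $\mathcal Y^{\le m}$ be the span of the PBW monomials with at most $m$ currents. Then $\operatorname{gr}\mathcal Y$ is the free commutative differential algebra on the generators. The subalgebra $\mathcal Y^{\le0}$ consists of the differential polynomials on $G_-$ and contains $\Omega_A^1$.

**The coproducts** [Z, Thm. 5.9]. There are coassociative homomorphisms $\Delta:\mathcal Y_{c_1+c_2}\to\mathcal Y_{c_1}\otimes\mathcal Y_{c_2}$, with a counit on $\mathcal Y_0$. On $A$ they are dual to group multiplication, and
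$$\Delta\mathsf L_\xi=\mathsf L_\xi\otimes1+\sum_i\mu_i\otimes\mathsf L_{\xi_i}+c_2\,\beta_\xi\otimes1.\tag{1}$$

**The quasi-conformal structures** [Z, Prop. 4.16, Rem. 4.13]. For the structure $L_n=L_n^{k,\theta}$, a function $f\in A$ of spectral degree $d$ is primary of weight $-kd$. A current of spectral degree $d$ has weight $1-kd$, and
$$L_1\mathsf L_\xi=-\theta\lambda_\xi,\qquad L_n\mathsf L_\xi=0\quad(n\ge2).$$

Zeng treats general $\theta$ for $k=0,1$. For other $k$, put $L_n=(1-k)L_n^{0,\theta}+kL_n^{1,\theta}$. The covariance axiom
$$[L_n,v(z)]=\sum_j\tbinom{n+1}{j}z^{n+1-j}(L_{j-1}v)(z)\tag{2}$$
is linear in $(L_n)$, so it still holds. By (2) and the formulas above, $[L_m,L_n]-(m-n)L_{m+n}$ commutes with the generating fields. It kills the vacuum $\mathbf 1$, so it vanishes.

### 2.2 Curves and blocks

Fix $k$. Let $\Sigma$ be a smooth connected projective curve of genus $g$ with canonical bundle $K$. Choose a point $x$ and a formal coordinate $t$ at $x$, and put $\Sigma^\circ=\Sigma\setminus\{x\}$.

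Let $\mathscr Y$ be the vertex algebra bundle [FBZ, Ch. 6]. A section $s$ of $\mathscr Y\otimes K$ over $\Sigma^\circ$ acts on $\mathcal Y_c$ by the residue $\mathsf r(s)$ of its field at $x$. The space $\mathscr B_{c,\theta}$ of *conformal blocks* consists of the functionals killing every $\mathsf r(s)\mathcal Y_c$. It is the product, over $q\ge0$, of the spaces of blocks of *degree* $q$, meaning those supported in spectral degree $q$. Convolution is
$$\varphi\star\psi=(\varphi\otimes\psi)\Delta.$$

Define sheaves of Lie algebras
$$\mathscr P=\bigoplus_{d\in\mathbb Z}\mathfrak gu^d\otimes K^{kd}=\mathscr P_+\oplus\mathscr P_-,\qquad \mathscr G=\mathscr P_+\ltimes(\mathscr P_-^*\otimes K).$$
Here $\mathscr P_+$ is the part $d\ge0$, and it acts on $\mathscr P_-=\mathscr P/\mathscr P_+$. Trivializing $K$ by $dt$, put
$$\mathfrak D=\mathfrak l\otimes\mathbb C((t)),\qquad \mathfrak D^{\rm in}=\mathfrak l\otimes\mathbb C[[t]],\qquad \mathfrak D^{\rm out}=\mathscr P(\Sigma^\circ),$$
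and likewise with subscripts $\pm$. Since $\Sigma^\circ$ is affine, $K$ has a connection $\nabla$ over it. Define $\Gamma\in\mathbb C((t))$ by $\nabla dt=-\Gamma\,dt\otimes dt$.

Let $U_c(\mathfrak D)$ be the algebra with relations $ab-ba=[a,b]+c\operatorname{Res}_t(\partial_ta,b)_0$. We use the left modules
$$N=U(\mathfrak D_-)=U(\mathfrak D)/U(\mathfrak D)\mathfrak D_+,\qquad 
M_c=U_c(\mathfrak D_+)=U_c(\mathfrak D)/U_c(\mathfrak D)\mathfrak D_-,$$
and denote both actions by a dot. For $X\in M_c$ and $Y\in N$ put $X\triangleleft Y=S(Y)\cdot X$, where $S$ is the antipode. Put $N^{\rm in}=U(\mathfrak D^{\rm in}_-)$ and $N^{\rm out}=U(\mathfrak D^{\rm out}_-)$. We use Sweedler notation, without summation signs, for $N$ and for the coproducts $M_{c_1+c_2}\to M_{c_1}\otimes M_{c_2}$ that make $\mathfrak D_+$ primitive.

The space $N$ is spanned by the coefficients of the formal series $\gamma=e^{\nu y}$, $y\in\mathfrak D_-$. An identity that is linear in $Y\in N$ may therefore be checked at $Y=\gamma$. A polynomial function $h$ on $\mathfrak D_-$ defines a functional and an operator on $N$ by
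$$\langle h,e^{\nu y}\rangle=h(\nu y),\qquad J_hY=\langle h,Y_{(1)}\rangle Y_{(2)}.$$
Under symmetrization $N\cong\operatorname{Sym}\mathfrak D_-$, the operator $J_h$ is the constant-coefficient differential operator given by $h$. For $f\in\mathcal Y^{\le0}$ and $p\in\mathbb C((t))$, let $f[p]$ be the function $y\mapsto\operatorname{Res}_tp(t)f(e^{y(t)})$.

**Definition.** The space $\mathcal R_{c,\theta}$ is the product, over $q\ge0$, of the spaces of linear maps $F:M_c\to N$ that lower spectral degree by $q$ and satisfy:

* **(R1)** $F(M_c)\subset N^{\rm out}$.
* **(R2)** $F^R(M_c)\subset N^{\rm in}$, where $F^R(X)=S(X_{(1)})\cdot F(X_{(2)})$ with $X_{(1)}\in M_0$.
* **(R3)** $F(Xa)=0$ for $a\in\mathfrak D_+^{\rm in}$.
* **(R4)** $F(aX)=a\cdot F(X)-\frac\theta2J_{\lambda_\xi[\Gamma p]}F(X)$ for $a=\xi p\in\mathfrak D_+^{\rm out}$.

For $F:M_{c_1}\to N$ and $G:M_{c_2}\to N$ put
$$(F\diamond G)(X)=Y_{(2)}\,G(X_{(2)}\triangleleft Y_{(1)}),\qquad Y=F(X_{(1)}).\tag{3}$$

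### 2.3 Results

**Theorem A.** For every $\Sigma$ and $k$, convolution defines maps
$$\mathscr B_{c_1,\,\theta-2kc_2}\times\mathscr B_{c_2,\theta}\longrightarrow\mathscr B_{c_1+c_2,\theta}.$$
There are degree-preserving isomorphisms $\mathscr B_{c,\theta}\cong\mathcal R_{c,\theta}$, $\varphi\mapsto F_\varphi$, such that $F_{\varphi\star\psi}=F_\varphi\diamond F_\psi$.

The case $\Sigma=\mathbb P^1$, $k=1$, $c=0$, $\Gamma=-2/t$ is [Z, Thm. 6.11]. By (R3), using Laurent series in place of Laurent polynomials makes no difference.

**Theorem B.** The algebra $\mathscr B_{0,\theta}$ has no zero divisors, and $\mathscr B_{c,\theta}$ is a free right module of rank one over it. If $k\ne0$, then $\mathscr B_{0,\theta}\cong\mathscr B_{0,0}$ for every $\theta$, by a degree-preserving algebra isomorphism.

Below, double brackets denote arbitrary formal linear combinations of monomials, and $\varepsilon^2=0$. The *order* of a nonzero block is the least $m$ such that it is nonzero on $\mathcal Y^{\le m}$. Filtering the blocks of each degree $q$ by order gives a bigraded space $\operatorname{gr}\mathscr B=\bigoplus_{q,m}\operatorname{gr}_{q,m}\mathscr B$.

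**Theorem C.** Let $\mathfrak g$ be semisimple. Put $\mathscr B=\mathscr B_{0,\theta}$ and $\delta=k(2-2g)$.

1. If $\delta<0$, then $\mathscr B\cong\mathbb C[[\mathfrak g^{\oplus g}]]^{\mathfrak g}$.
2. If $k=0$ and $g\ge2$, then $\mathscr B\cong\mathbb C[[\mathfrak g[u]^{\oplus g}]]^{\mathfrak g[u]}$.
3. If $g=1$, then $\mathscr B\cong\mathbb C[[P_{i,n},Q_{i,n}:1\le i\le\operatorname{rk}\mathfrak g,\ n\ge0]]$. Here $P_{i,n}$ has degree $n$ and $Q_{i,n}$ has degree $n+1$.
4. If $\delta>0$, put
$$R=\bigoplus_{d\ge0}H^0(K^{-kd}),\qquad \Omega=\bigoplus_{d\ge0}H^0(K^{1-kd}),\qquad \mathfrak h=\mathfrak g\otimes(R_{>0}\oplus\Omega),$$
with $\Omega\cdot\Omega=0$. If $k\ne-1$, let $\mathfrak s=\mathfrak g$. If $k=-1$, then $\mathfrak h=\mathfrak g[\varepsilon]\otimes R_{>0}$, and we let $\mathfrak s=\mathfrak g[\varepsilon]$. Then
$$\operatorname{gr}\mathscr B\cong U(\mathfrak h)^{\mathfrak s}$$
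as algebras, and the centre of $\mathscr B$ is $\mathbb C$.

The only case not listed is $g=k=0$, which is [Z, Cor. 6.7]. Hence **$\mathscr B$ is commutative if and only if $k(2-2g)\le0$.**

For Zeng's mini-twistor algebra, $R=\mathbb C[z_1^2,z_1z_2,z_2^2]$ and $\Omega\cong R$. Part (4) gives a noncommutative degeneration. It does not give a presentation of $\mathscr B$ by generators and relations.

## 3. Two lemmas on coordinate changes

**Lemma 1.** The map $\Delta:\mathcal Y_{c_1+c_2}\to\mathcal Y_{c_1}\otimes\mathcal Y_{c_2}$ intertwines $L_n^{k,\theta}$ with $L_n^{k,\theta-2kc_2}\otimes1+1\otimes L_n^{k,\theta}$.

*Proof.* By (2), it suffices to check this on generators. Since $\Delta$ preserves both gradings and commutes with translation, only $L_1\mathsf L_\xi$ needs attention. The product rule gives
$$\Delta\lambda_\xi=\lambda_\xi\otimes1+\sum_i\mu_i\otimes\lambda_{\xi_i}.$$

Let $E$ be the spectral Euler vector field $\gamma\mapsto-u\partial_u\gamma$. For $f,f'\in A$ we have $L_1(f\partial f')=2fL_0f'=-2k\,fE(f')$. Since $\beta_\xi(E)=\lambda_\xi$, this gives $L_1\beta_\xi=-2k\lambda_\xi$. The proposed operator for $n=1$ therefore sends (1) to
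$$\bigl(-(\theta-2kc_2)-2kc_2\bigr)\lambda_\xi\otimes1-\theta\sum_i\mu_i\otimes\lambda_{\xi_i}=-\theta\,\Delta\lambda_\xi.\qquad\square$$

By Serre duality, $\varphi$ is a block exactly when $\varphi(s(t)v)\in\mathcal O(\Sigma^\circ)$ for all $s\in\mathscr Y(\Sigma^\circ)$ and all $v$. Products of regular functions are regular, so a tensor product of blocks is a block. Together with Lemma 1, this proves the first assertion of Theorem A.

We next reduce the block conditions to generators. This is a filtered form of a familiar principle (compare [FBZ, §9.3]). Write $v[p]=\operatorname{Res}_tp(t)v(t)$ for the modes of $v\in\mathcal Y$.

We allow any degree-preserving linear change of currents
$$\mathsf L'_\xi=\mathsf L_\xi+\sum_i(f_i)_{(-1)}\mathsf L_{\eta_i}$$
with $f_i\in A$ of positive degree. The change is unitriangular, so the $\mathsf L'_\xi$ and $\mathsf A_\ell$ still freely generate $\operatorname{gr}\mathcal Y$. Except in §7.3 we take $\mathsf L'=\mathsf L$. For sections of $\mathscr G$ on the punctured disc define
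$$\pi(\xi p)=\mathsf L'_\xi[p]-\tfrac12(L_1\mathsf L'_\xi)[\Gamma p],\qquad \pi(\ell p)=\mathsf A_\ell[p].$$

A field $v$ of weight $d$ with $L_nv=0$ for $n\ge2$ and $L_1v$ primary obeys the following law under a coordinate change $w=w(t)$, shown next to the law for $\Gamma$:
$$v^{(t)}=(w')^dv^{(w)}+\frac{w''}{2w'}(L_1v)^{(t)},\qquad \Gamma^{(t)}=w'\,\Gamma^{(w)}+\frac{w''}{w'}.$$
Thus $v-\frac12\Gamma L_1v$ transforms as a tensor. Consequently, for $e\in\mathscr G(\Sigma^\circ)$ we have $\pi(e)=\mathsf r(s_e)$, where the section $s_e$ is $\mathcal O(\Sigma^\circ)$-linear in $e$. Put
$$W_m=\pi\bigl((\mathscr P_-^*\otimes K)(\Sigma^\circ)\bigr)\mathcal Y^{\le m}+\pi(\mathfrak D_+^{\rm out})\mathcal Y^{\le m-1}.$$

**Lemma 2.** If $s\in(\mathscr Y^{\le j}\otimes K)(\Sigma^\circ)$, then $\mathsf r(s)\mathcal Y^{\le m}\subset W_{m+j}$ for all $m$. In particular, $\varphi$ is a block if and only if it kills $\pi(\mathscr G(\Sigma^\circ))\mathcal Y$.

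*Proof.* Let $S_j$ consist of the sections of $\mathscr Y^{\le j}\otimes K$ all of whose $\mathcal O(\Sigma^\circ)$-multiples satisfy the assertion. Each $s_e$ lies in $S_0$ or $S_1$ according to the type of $e$. By the residue theorem, $\mathbf 1\otimes K(\Sigma^\circ)\subset S_0$.

Take $s\in S_i$, $s'\in S_j$, and a function $f$ on $\Sigma^\circ\times\Sigma^\circ$ that is regular off the diagonal. The operator product expansion is coordinate independent [FBZ, §§6.5, 19.3], so
$$s''=\operatorname{Res}_{z=w}f(z,w)\,s(z)s'(w)$$
is a section of $\mathscr Y^{\le i+j}\otimes K$ over $\Sigma^\circ$. The Borcherds identity at $x$ gives
$$\mathsf r(s'')=\operatorname{Res}_z\operatorname{Res}_w\bigl(\iota_{z,w}f\;s(z)s'(w)-\iota_{w,z}f\;s'(w)s(z)\bigr).\tag{4}$$
The diagonal does not meet $\Sigma^\circ\times\{x\}$, so $\iota_{z,w}f=\sum_nf_n(z)w^n$ with $f_n\in\mathcal O(\Sigma^\circ)$. On any vector, the first term of (4) is thus a finite sum of operators $\mathsf r(f_ns)$ applied after modes of $s'$. It maps $\mathcal Y^{\le m}$ into $W_{m+i+j}$. By symmetry, so does the second term. Multiples of $s''$ come from multiples of $f$, so $s''\in S_{i+j}$.

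Now localize at a point $x'\in\Sigma^\circ$ with local coordinate $z$. Suppose $v\,dz=s/b$ and $v'dz=s'/b'$, where $b,b'$ are units at $x'$. The section $s''$ depends on only finitely many terms of the expansion of $f$ along the diagonal. Since $\Sigma^\circ\times\Sigma^\circ$ is affine, we can make these terms agree with those of
$$(z-w)^n\,\frac{b''(w)}{b(z)b'(w)}$$
for some unit $b''$ at $x'$. Thus $v_{(n)}v'\,dz$ lies in the localization of $S_{i+j}$.

Starting from the generators, we obtain all of $\mathcal Y^{\le j}dz$ in the localization of $S_j$. This holds at every $x'$, so $S_j$ contains every section. $\square$

Taking $f=1$ in (4) gives a fact needed later:
$$[\mathsf r(s),\mathsf r(s')]=\mathsf r(s'')\quad\text{with }s''\in(\mathscr Y^{\le i+j-1}\otimes K)(\Sigma^\circ).\tag{5}$$
The filtration degree drops because $\operatorname{gr}\mathcal Y$ is commutative.

## 4. Proof of Theorem A

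**Step 1: the action of functions.** Let $\mathsf C$ be the algebra of functions on $\mathfrak D_-$ generated by the $f[p]$, $f\in\mathcal Y^{\le0}$. It acts on $\mathcal Y_c$ by the modes of the same name.

To see that this is well defined, take $v$ of standard weight at most $r$. It is killed by every $\mathsf A_\ell[t^j]$ with $j\ge r$. After these modes are set to zero, each $h\in\mathsf C$ is a polynomial in the remaining ones. The same polynomial gives both the vector $hv$ and the restriction of $h$ to $t^{-r}\mathfrak D_-^{\rm in}$. On that subspace the remaining modes are algebraically independent functions.

Let $a=\xi p\in\mathfrak D_+$ act on $\mathcal Y_c$ by $\mathsf L_\xi[p]$. Define $a\triangleright h$ by $\langle a\triangleright h,Y\rangle=-\langle h,a\cdot Y\rangle$. Since $a\cdot\gamma=\gamma(\mathrm{Ad}_{\gamma^{-1}}a)_-$, the mixed operator product says that $[a,h]=a\triangleright h$. Hence, for $X\in M_c$,
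$$Xh=(X_{(1)}\triangleright h)X_{(2)},\qquad hX=X_{(2)}\bigl(S(X_{(1)})\triangleright h\bigr).\tag{6}$$
By the PBW theorem,
$$\mathcal Y_c=\mathsf CM_c\mathbf 1=M_c\otimes_{U(\mathfrak D_+^{\rm in})}\mathsf C\mathbf 1.\tag{7}$$

**Step 2: tame functionals.** Call $\varphi$ *tame* if for every $v$ there is $\Phi(v)\in N$ with $\varphi(hv)=\langle h,\Phi(v)\rangle$ for all $h\in\mathsf C$. The element $\Phi(v)$ is unique, because $\mathsf C$ separates the elements of $N$. Put $F_\varphi(X)=\Phi(X\mathbf 1)$. The composites $\varphi h$ and $\varphi a$ are again tame, and
$$F_{\varphi h}=J_hF_\varphi,\qquad F_{\varphi a}(X)=F_\varphi(aX)-a\cdot F_\varphi(X).\tag{8}$$

We claim that a homogeneous $\varphi$ kills $\pi((\mathscr P_-^*\otimes K)(\Sigma^\circ))\mathcal Y$ if and only if it is tame with $\Phi(\mathcal Y)\subset N^{\rm out}$.

The "if" direction is the residue theorem. For the converse, take $v$ and $r$ as in Step 1. The functional $h\mapsto\varphi(hv)$ factors through
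$$\operatorname{Sym}H^1\bigl(\mathscr P_-^*\otimes K(-rx)\bigr)$$
and vanishes in large spectral degree. Each spectral component of this algebra is finite-dimensional. By Serre duality, the functional is an element of $\operatorname{Sym}H^0(\mathscr P_-(rx))\subset N^{\rm out}$.

**Step 3: the bijection.** Let $\varphi$ be a homogeneous block and $F=F_\varphi$. Step 2 gives (R1), and $\mathfrak D_+^{\rm in}\mathbf 1=0$ gives (R3). We have $\pi(a)=a+\frac\theta2\lambda_\xi[\Gamma p]$, so by (8) the condition $\varphi\pi(a)=0$ is equivalent to (R4). By (6),
$$\varphi(Xh\mathbf 1)=\langle h,F^R(X)\rangle.\tag{9}$$
The left side vanishes when $h$ lies in the ideal generated by the $\mathsf A_\ell[t^j]$, $j\ge0$. Therefore $F^R(X)\in\operatorname{Sym}\mathfrak D_-^{\rm in}=N^{\rm in}$, which is (R2). By (7), $F$ determines $\varphi$.

Conversely, let $F$ be homogeneous and satisfy (R1)–(R4). By (R2), the right side of (9) depends on $h$ only through $h\mathbf 1$. By (R3),
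$$F^R(Xa)=-a\cdot F^R(X)\qquad(a\in\mathfrak D_+^{\rm in}).\tag{10}$$
Hence (9) defines a functional $\varphi$ on the tensor product (7). The second identity in (6) gives $\varphi(hX\mathbf 1)=\langle h,F(X)\rangle$.

Thus $\varphi$ is tame, with $\Phi(hX\mathbf 1)=J_hF(X)$. This lies in $N^{\rm out}$ by (R1). By Step 2, (R4) and Lemma 2, $\varphi$ is a block.

**Step 4: the product.** By (1), $\Delta(a)=a\otimes1+\sum_ih_i\otimes b_i$ with $h_i\in\mathsf C$ and $b_i\in\mathfrak D_+\oplus\mathbb C$. The sum is finite on each vector, and
$$\sum_i\langle h_i,\gamma\rangle b_i=(\mathrm{Ad}_{\gamma^{-1}}a)_+-c_2\operatorname{Res}_t(a,\partial_t\gamma\,\gamma^{-1})_0=a\triangleleft\gamma.\tag{11}$$
The sum on the left converges $t$-adically. The last equality follows by expanding $e^{-\nu\operatorname{ad}y}a$ in $U_{c_2}(\mathfrak D)$.

We also have
$$(aX)\triangleleft Y=(a\triangleleft Y_{(1)})(X\triangleleft Y_{(2)})-X\triangleleft(a\cdot Y).\tag{12}$$
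Indeed, at $Y=\gamma$ this follows from $\gamma^{-1}a=\bigl(a\triangleleft\gamma+(\mathrm{Ad}_{\gamma^{-1}}a)_-\bigr)\gamma^{-1}$.

We claim that every tame $\varphi$ satisfies
$$T_\varphi(X):=(\varphi\otimes\mathrm{id})\Delta(X\mathbf 1)=\bigl(X_{(2)}\triangleleft F_\varphi(X_{(1)})\bigr)\mathbf 1.\tag{13}$$
This is clear for $X=1$. Assume it for $X$ and all tame $\varphi$, and put $Y=F_\varphi(X_{(1)})$. By (8), (11) and (12),
$$\begin{aligned}
T_\varphi(aX)&=T_{\varphi a}(X)+\sum_ib_iT_{\varphi h_i}(X)\\
&=\bigl(X_{(2)}\triangleleft F_\varphi(aX_{(1)})-X_{(2)}\triangleleft(a\cdot Y)+(a\triangleleft Y_{(1)})(X_{(2)}\triangleleft Y_{(2)})\bigr)\mathbf 1\\
&=\bigl(X_{(2)}\triangleleft F_\varphi(aX_{(1)})+(aX_{(2)})\triangleleft Y\bigr)\mathbf 1.
\end{aligned}$$
This is (13) for $aX$, so the claim follows by induction.

Apply (13) to $\varphi h'$, and then apply $\psi h''$. This gives
$$(\varphi\otimes\psi)\bigl((h'\otimes h'')\Delta(X\mathbf 1)\bigr)=\langle h',Y_{(2)}\rangle\,\langle h'',F_\psi(X_{(2)}\triangleleft Y_{(1)})\rangle.$$
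For $h\in\mathsf C$, the operator $\Delta(h)$ is a locally finite sum of such tensors $h'\otimes h''$. It satisfies $\langle\Delta h,Y\otimes Y'\rangle=\langle h,YY'\rangle$, because $\Delta$ is dual to group multiplication. Therefore
$$(\varphi\star\psi)(hX\mathbf 1)=\langle h,(F_\varphi\diamond F_\psi)(X)\rangle.\qquad\square$$

## 5. Symbols

In this section $c=0$ and $\mathscr B=\mathscr B_{0,\theta}$. Put
$$\mathfrak n=H^0(\mathscr P_-),\qquad \mathsf H=H^1(\mathscr P_+)=\mathfrak D_+/(\mathfrak D_+^{\rm in}+\mathfrak D_+^{\rm out}),\qquad \mathfrak s=H^0(\mathscr G).$$
The Lie algebra $\mathfrak n$ acts on $\mathsf H$ through $\mathscr P_+=\mathscr P/\mathscr P_-$. Let $\mathfrak h=\mathfrak n\ltimes\mathsf H^*$, with $\mathsf H^*$ abelian. Serre duality gives $\operatorname{Sym}\mathfrak h=\mathbb C[H^1(\mathscr G)]$. Put
$$\mathcal I=\mathbb C[H^1(\mathscr G)]^{\mathfrak s}.$$
The spaces $U(\mathfrak h)$ and $\mathcal I$ are bigraded by $(q,m)$, where $-q$ is the spectral degree and $m$ is the degree in $\mathsf H^*$. Each bigraded piece is finite-dimensional.

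Let $\varphi$ be a block of degree $q$ and order $m$. Then $F=F_\varphi$ vanishes in PBW degree less than $m$. It induces a nonzero map $\bar F:\operatorname{Sym}^m\mathfrak D_+\to N$, which we call the *symbol* of $\varphi$.

**Lemma 3.** Symbols define an injective algebra homomorphism $\operatorname{gr}\mathscr B\to U(\mathfrak h)$. The top PBW term $\sigma(\varphi)\in\operatorname{Sym}\mathfrak h$ of a symbol lies in $\mathcal I$. In particular,
$$\dim\operatorname{gr}_{q,m}\mathscr B\le\dim\mathcal I_{q,m}.\tag{14}$$

*Proof.* In PBW degree $m$ we have $F^R=F$. By (R1) and (R2), $\bar F$ takes values in $N^{\rm in}\cap N^{\rm out}=U(\mathfrak n)$. By (R3) and (R4), it factors through $\operatorname{Sym}^m\mathsf H$. Hence
$$\bar F\in\operatorname{Sym}^m\mathsf H^*\otimes U(\mathfrak n)\subset U(\mathfrak h).$$

The action of $\mathfrak D_-$ on $M_0$ preserves the PBW filtration and induces the adjoint action on $\operatorname{Sym}(\mathfrak D/\mathfrak D_-)$. So (3) induces the product of $\operatorname{Sym}\mathsf H^*\,\#\,U(\mathfrak n)=U(\mathfrak h)$. This proves the first assertion.

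For $a=\xi p\in H^0(\mathscr P_+)$, conditions (R3) and (R4) give
$$\bar F([a,X])=a\cdot\bar F(X)-\tfrac\theta2J_{\lambda_\xi[\Gamma p]}\bar F(X).\tag{15}$$
An element $\eta\in H^0(\mathscr P_-^*\otimes K)\subset\mathsf C$ satisfies $\varphi\eta=0$ and $\eta\mathbf 1=0$. Moving $\eta$ to the right in $\varphi(\eta ha^{m+1}\mathbf 1)=0$ gives
$$J_{a\triangleright\eta}\bar F(a^m)=0\qquad(a\in\mathfrak D_+).\tag{16}$$

If $h$ has no constant term, then $J_h$ lowers PBW degree, and its leading part is differentiation along the linear part of $h$. Neither $\lambda_\xi[\Gamma p]$ nor $a\triangleright\eta$ has a constant term, and the linear part of $a\triangleright\eta$ is the bracket $[a,\eta]$ in $\mathscr G$. The top terms of (15) and (16) therefore say that $\sigma(\varphi)$ is invariant under the two summands of $\mathfrak s$. $\square$

We will use the following consequence. Suppose that the top terms $\sigma(\varphi)$ of a family of homogeneous blocks form a basis of $\mathcal I$. By (14), their symbols form a basis of $\operatorname{gr}\mathscr B$. Successive approximation in the order then shows that every block is a unique formal linear combination of the family. Such a combination is finite on each vector.

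## 6. Scalar blocks and the proof of Theorem B

Call a block *scalar* if $F_\varphi$ takes values in $\mathbb C\subset N$. Every block of degree $0$ is scalar. For scalar $F$, conditions (R1)–(R4) reduce to
$$F(\mathfrak D_+^{\rm out}M_c+M_c\mathfrak D_+^{\rm in})=0,$$
which does not involve $\theta$.

When $g=1$, we choose $t$ and $\nabla$ so that $dt$ is a global flat one-form. Then $\Gamma=0$ and $\mathscr P=\mathfrak l\otimes\mathcal O$.

**Lemma 4.** At every level, the blocks of degree $0$ form a copy of $\mathbb C[[\mathfrak g^{\oplus g}]]^{\mathfrak g}$. If $k=0$ or $g=1$, the scalar blocks form a copy of $\mathbb C[[\mathfrak l_+^{\oplus g}]]^{\mathfrak l_+}$. In both cases convolution is multiplication, and $\sigma$ takes a homogeneous series to its lowest-order term.

*Proof.* Let $\mathfrak k=\mathfrak g$ in the first case and $\mathfrak k=\mathfrak l_+$ in the second. Let $I\subset\mathcal O(\Sigma^\circ)$ be the ideal of a point. Write $\mathbb C((t))=I\oplus V\oplus\mathbb C[[t]]$, so that $\dim V=g$. The PBW theorem, with symmetrization in the middle factor, gives
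$$U_c(\mathfrak k\otimes\mathbb C((t)))=U(\mathfrak k\otimes I)\otimes\operatorname{Sym}(\mathfrak k\otimes V)\otimes U(\mathfrak k\otimes\mathbb C[[t]]).\tag{17}$$

The conditions coming from $I$ and $\mathbb C[[t]]$ say that $F$ is an arbitrary functional on the middle factor. The constants in $\mathcal O(\Sigma^\circ)=\mathbb C\oplus I$ impose $\mathfrak k$-invariance. Finally, (3) reduces to $F(X_{(1)})G(X_{(2)})$, and symmetrization respects the coproducts at all levels. $\square$

*Proof of Theorem B.* The algebra $U(\mathfrak h)$ is a domain. Applying Lemma 3 to the components of lowest degree of two nonzero blocks shows that their product is nonzero.

Let $\omega_c$ be the block of level $c$ and degree $0$ that corresponds to the series $1$. It belongs to $\mathscr B_{c,\theta}$ for every $\theta$. By Lemma 4, $\omega_c\star\omega_{c'}=\omega_{c+c'}$, and $\omega_0$ is the counit.

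Theorem A now gives maps
$$\mathscr B_{0,\theta}\to\mathscr B_{c,\theta},\quad\varphi\mapsto\omega_c\star\varphi,$$
$$\mathscr B_{0,\theta}\to\mathscr B_{0,\theta-2kc},\quad\varphi\mapsto\omega_c\star\varphi\star\omega_{-c}.$$
Replacing $c$ by $-c$ in these formulas gives their inverses. The first is a map of right modules and the second is a map of algebras. If $k\ne0$, take $c=\theta/2k$. $\square$

## 7. Proof of Theorem C

Now $\mathfrak g$ is semisimple. Put $\langle\!\langle\xi,y\rangle\!\rangle=\operatorname{Res}_u(\xi,y)$. This identifies $\mathfrak l_-^*$ with $\varepsilon\mathfrak l_+$, and $\mathfrak l_+\ltimes\mathfrak l_-^*$ with $\mathfrak l_+[\varepsilon]$. We write $\mathsf A_\xi(e^B)=\langle\!\langle\xi,B\rangle\!\rangle$.

### 7.1 Parts (1) and (2)

If $g=0$ and $k<0$, then $\mathfrak n=\mathsf H=0$. Lemma 3 gives $\mathscr B=\mathbb C$.

Let $g\ge2$. A generic tuple $(\xi_1,\dots,\xi_g)$ in $\mathfrak g$ has zero common centralizer. For example, this holds if the tuple contains a regular element of a Cartan subalgebra and the sum of the simple root vectors. Taking orthogonal complements gives
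$$\sum_i[\xi_i,\mathfrak g]=\mathfrak g.\tag{18}$$

Suppose $k\ge1$. Then $\mathfrak n=0$. If $k\ge2$, then $H^1(\mathscr G)=\mathfrak g^{\oplus g}$, in spectral degree $0$. If $k=1$, there is one further summand, $\mathfrak gu\otimes H^1(K)\cong\mathfrak g$. An element $(\eta_i)\in\mathfrak gu\otimes H^0(K)\subset\mathfrak s$ translates this summand by $\sum_i[\eta_i,\xi_i]$, where we use Serre-dual bases. By (18), invariants do not depend on that summand.

So for all $k\ge1$, the algebra $\mathcal I$ lies in degree $0$. By (14), all blocks have degree $0$, and Lemma 4 proves (1).

Suppose $k=0$. Then
$$H^1(\mathscr G)=\mathfrak l_+^{\oplus g}\oplus\varepsilon\mathfrak l_+,\qquad \mathfrak s=\mathfrak l_+\ltimes(\varepsilon\mathfrak l_+)^{\oplus g}.$$
The second summand of $\mathfrak s$ translates $\varepsilon\mathfrak l_+$ by $\varepsilon\sum_i[\eta_i(u),\xi_i(u)]$. When the $\xi_i(0)$ satisfy (18), these translations are surjective modulo every power of $u$. A polynomial involves only finitely many coefficients, so $\mathcal I=\mathbb C[\mathfrak l_+^{\oplus g}]^{\mathfrak l_+}$.

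By Lemma 4, the top terms of scalar blocks already span $\mathcal I$. Hence every block is scalar, which proves (2).

### 7.2 Part (3)

Here $H^1(\mathscr G)$ is the adjoint representation of $\mathfrak s=\mathfrak l_+[\varepsilon]$. Let $P_i$ be homogeneous free generators of $\mathbb C[\mathfrak g]^{\mathfrak g}$, and expand
$$P_i(\xi+\varepsilon\eta)=\sum_{n\ge0}(P_{i,n}+\varepsilon Q_{i,n})u^n .$$

The $P_{i,n}$ and $Q_{i,n}$ freely generate $\mathcal I$. This is known [RT, MS], and we recall the standard argument. Kostant's slice $\mathcal S\subset\mathfrak g$ has the $P_i$ as coordinates, and the action map $G\times\mathcal S\to\mathfrak g$ of the adjoint group is smooth [K]. So for $\Lambda=\mathbb C[u,\varepsilon]/(u^r,\varepsilon^2)$, the set $G(\Lambda)\mathcal S(\Lambda)$ is dense in $\mathfrak g\otimes\Lambda$. Restriction to $\mathcal S(\Lambda)$ is therefore injective on invariants. It takes the $P_{i,n},Q_{i,n}$ with $n<r$ to a system of coordinates.

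*Lifting the generators.* Use (17) with $V=\mathbb Ct^{-1}$. Put $X_\xi=\exp(\xi t^{-1})$, regarded as a formal series in $\xi\in\mathfrak l_+$. By (R3) and (R4), a block is determined by the values $F(X_\xi)$. Lemma 4 gives scalar blocks $\widehat P_{i,n}$ with values $P_{i,n}(\xi)$.

Put
$$Z=Z_{i,n}(\xi)=u^{-n-1}(\operatorname{grad}P_i)(\xi(u))\in\mathfrak l,$$
so that $Q_{i,n}=\langle\!\langle\eta,Z_-\rangle\!\rangle$. The $Z_{i,n}(\xi)$ are $\mathfrak l_+$-equivariant in $\xi$. They commute with $\xi$ and with one another. These commutation statements are polynomial identities on $\mathfrak g$, and they are clear at regular semisimple elements.

Using (17), define $\widehat Q=\widehat Q_{i,n}$ by (R3) and the formula
$$\widehat Q(\alpha X_\xi)=\alpha\cdot Z_-\qquad(\alpha\in U(\mathfrak l_+\otimes I)).$$
Condition (R1) is clear. Condition (R4) holds for $\mathfrak l_+\otimes I$ by definition, and for the constants $\mathfrak l_+$ by equivariance of $Z$.

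Since $\Gamma=0$, (R4) implies $\widehat Q^R(aX)=0$ for $a\in\mathfrak D_+^{\rm out}$. Together with (10), this reduces (R2) to the computation
$$\widehat Q^R(X_\xi)=X_\xi^{-1}\cdot Z_-=\bigl(e^{-t^{-1}\operatorname{ad}\xi}Z\bigr)_-=Z_-\in N^{\rm in}.$$
So $\widehat Q_{i,n}$ is a block, and $\sigma(\widehat Q_{i,n})=Q_{i,n}$.

*Commutativity.* As $Z$ commutes with $X_\xi$, we have in $M_0$
$$X_\xi\triangleleft Z_-=-Z_-\cdot X_\xi=Z_+X_\xi-X_\xi Z_+ .$$
For any $F\in\mathcal R_{0,\theta}$, formula (3) with (R3) and (R4) now gives
$$(\widehat Q\diamond F)(X_\xi)=Z_-F(X_\xi)+Z_+\cdot F(X_\xi)=Z\cdot F(X_\xi).$$

Thus left multiplication by $\widehat Q_{i,n}$ acts on the values $F(X_\xi)$ through $Z_{i,n}(\xi)\in\mathfrak D$. Left multiplication by $\widehat P_{i,n}$ acts through the scalar $P_{i,n}(\xi)$. All these operators commute, so the lifted generators commute.

The map $\sigma$ is multiplicative, so the top terms of the monomials in the lifted generators form a basis of $\mathcal I$. This proves (3).

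### 7.3 Part (4)

Either $g=0$ and $k\ge1$, or $g\ge2$ and $k\le-1$. By Serre duality, the Lie algebra $\mathfrak h$ of §5 is the one in the theorem.

The line bundles occurring in $\mathscr G$ are $K^{kd}$ for $d\ge0$ and $K^{1+kd}$ for $d\ge1$. They have negative degree, except for one trivial bundle when $k\ne-1$ and two when $k=-1$. So the Lie algebra $\mathfrak s$ of §5 is also the one in the theorem. For $k=-1$ we have
$$\mathscr G=\mathfrak g[\varepsilon]\otimes\bigoplus_{d\ge0}K^{-d}.$$

**Step 1: generators on which $\mathfrak s$ acts linearly.** Let $\tau(z)=z/(1-e^{-z})$. Write $(\tau(\operatorname{ad}B)\xi)_+=\sum_if_i(e^B)\eta_i$, and put
$$\mathsf L'_\xi=\sum_i(f_i)_{(-1)}\mathsf L_{\eta_i}.$$
These currents correspond to the exact forms $d\mathsf A_\xi$; compare the matrix coordinates in [Z, §5.6]. The construction is $\mathfrak g$-equivariant, and $\mathsf L'_\zeta=\mathsf L_\zeta$ for $\zeta\in\mathfrak g$.

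For $\zeta\in\mathfrak g$, the function $\mathsf A_\zeta$ is an additive character of $G_-$. Hence, for $\eta\in\mathfrak l_+$,
$$(\rho_\eta\mathsf A_\zeta)(\gamma)=\langle\!\langle\zeta-\mathrm{Ad}_\gamma\zeta,\eta\rangle\!\rangle.\tag{19}$$
The subalgebra $\mathfrak l_-$ is isotropic, and $\tau(-z)(e^z-1)=z$. Therefore
$$(\mathsf A_\zeta)_{(0)}\mathsf L'_\xi=\langle\!\langle(e^{\operatorname{ad}B}-1)\zeta,\tau(\operatorname{ad}B)\xi\rangle\!\rangle=\langle\!\langle[B,\zeta],\xi\rangle\!\rangle=\mathsf A_{[\zeta,\xi]}.$$

Moreover, $(\mathsf A_\zeta)_{(0)}$ kills $A$. Since $\lambda_\zeta=0$, the operator $(\mathsf L_\zeta)_{(0)}$ commutes with $L_1$. It follows that the map $\pi$ built from $\mathsf L'$ satisfies
$$[\pi(s),\pi(e)]=\pi([s,e]),\qquad\pi(s)\mathbf 1=0\tag{20}$$
for $s\in\mathfrak s$ and every section $e$ of $\mathscr G$ on the punctured disc.

**Step 2: a normal form for coinvariants.** Choose complements in the spaces of sections of the line bundles occurring in $\mathscr G$. This gives a decomposition $\mathscr G(\Sigma^\circ)=\mathfrak s\oplus\mathfrak a$ and a lift $\mathfrak b$ of $H^1(\mathscr G)$ to the punctured disc. For $k=-1$ we use the same choices for the two copies of $K^{-d}$. Then $\mathfrak a$ and $\mathfrak b$ are $\mathfrak s$-stable.

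Give $\mathscr P_+$ filtration degree $1$ and $\mathscr P_-^*\otimes K$ filtration degree $0$. Extend $\pi$ to symmetric tensors by symmetrization, and define
$$\Psi:\operatorname{Sym}\mathfrak a\otimes\operatorname{Sym}\mathfrak b\to\mathcal Y_0,\qquad \alpha\otimes\beta\mapsto\pi(\alpha)\pi(\beta)\mathbf 1 .$$
The space $\mathfrak a\oplus\mathfrak b$ is complementary to the sections regular at $x$. So $\Psi$ induces the PBW isomorphism onto $\operatorname{gr}\mathcal Y$, and is a filtered isomorphism. By (20) it is $\mathfrak s$-equivariant.

Put
$$W=\pi(\mathfrak s)\mathcal Y+\Psi(\operatorname{Sym}^{>0}\mathfrak a\otimes\operatorname{Sym}\mathfrak b).$$
Clearly $W\subset\bigcup_mW_m$. We prove $W_m\subset W$ by induction, starting from $W_{-1}=0$.

It suffices to treat the vectors $\pi(e)\Psi(\alpha\otimes\beta)$ with $e\in\mathfrak a$ and total filtration degree at most $m$. Such a vector differs from $\Psi(e\alpha\otimes\beta)\in W$ by a combination of words in which one letter is a commutator $[\pi(e_1),\pi(e_2)]$ with $e_1,e_2\in\mathfrak a$. By (5), each word has total filtration degree at most $m-1$, and its leftmost letter has the form $\mathsf r(s)$. Lemma 2 places it in $W_{m-1}$. This completes the induction.

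Consequently, restriction along $\Psi$ identifies $\mathscr B$ with the space of $\mathfrak s$-invariant functionals on $\operatorname{Sym}\mathfrak b$. The identification preserves degree and order. Hence (14) is an equality.

**Step 3: the associated graded algebra.** By (15) with $a=\zeta\in\mathfrak g$, every symbol is $\mathfrak g$-invariant.

Suppose $k=-1$. Then $\varepsilon\zeta$ commutes with $\mathsf H^*=\varepsilon\mathfrak n$. For a formal exponential $\gamma$ of an element of $\mathfrak n$,
$$[\varepsilon\zeta,\gamma]=\varepsilon(\zeta-\mathrm{Ad}_\gamma\zeta)\,\gamma .$$
Comparison with (19) shows that (16), for $\eta=\varepsilon\zeta$, says exactly that $[\varepsilon\zeta,\bar F]=0$.

In all cases, therefore, $\operatorname{gr}\mathscr B\subset U(\mathfrak h)^{\mathfrak s}$. By symmetrization, $U(\mathfrak h)^{\mathfrak s}$ has the same bigraded dimensions as $\mathcal I$. Step 2 then gives $\operatorname{gr}\mathscr B=U(\mathfrak h)^{\mathfrak s}$.

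**Step 4: the centre.** Suppose the centre is larger than $\mathbb C$. Homogeneous components of central elements are central. So there is a nonzero homogeneous central block $\varphi$ with $\varphi(\mathbf 1)=0$. Its top term $z=\sigma(\varphi)$ is nonconstant. By Step 3, $z$ commutes with $\mathcal I$ for the Lie–Poisson bracket on $\operatorname{Sym}\mathfrak h$.

Regrade $\mathfrak h$ by putting $H^0(K^{-kd})\subset R$ in degree $d$ and $H^0(K^{1-kd})\subset\Omega$ in degree $d+1$. This is a Lie algebra grading with positive degrees. Let $z$ involve only variables of degree at most $D$. Choose nonzero $p\in R_e$ and $p'\in R_{e'}$ with $e>D$ and $e'>e+D$.

Let $(\zeta_\alpha)$ be an orthonormal basis of $\mathfrak g$, and put $C(p,p')=\sum_\alpha(\zeta_\alpha p)(\zeta_\alpha p')$. Define $C\in\mathcal I$ and $p''$ as follows:

* if $k\ne-1$, let $C=C(p,p')$ and $p''=p'$;
* if $k=-1$, let $C=C(p,\varepsilon p')+C(\varepsilon p,p')$ and $p''=\varepsilon p'$.

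Bracketing $z$ with a variable of degree $e$ or $e'$ produces no variable of degree exactly $e'$. So the coefficient of $\zeta_\alpha p''$ in $\{z,C\}=0$ is $\{z,\zeta_\alpha p\}$. Thus, for every $\alpha$,
$$\sum_v\frac{\partial z}{\partial v}\otimes[v,\zeta_\alpha p]=0\quad\text{in }\operatorname{Sym}(\mathfrak h_{\le D})\otimes\mathfrak h_{>D},$$
where $v$ runs over a basis of $\mathfrak h_{\le D}$.

The map $v\mapsto([v,\zeta_\alpha p])_\alpha$ is injective, because $\mathfrak g$ has zero centre and multiplication by $p$ is injective on $R\oplus\Omega$. Hence every $\partial z/\partial v$ vanishes. This contradicts the fact that $z$ is nonconstant, and Theorem C is proved. $\square$

The proof also gives a uniform statement. For semisimple $\mathfrak g$ and $(g,k)\ne(0,0)$, the top terms of blocks span all of $\mathbb C[H^1(\Sigma,\mathscr G)]^{H^0(\Sigma,\mathscr G)}$. This is the counterpart, in every genus, of the cohomological formula in [Z, Cor. 6.20].
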